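# Smoothness does not lift the curse of dimensionality: Failure of deterministic quadrature in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract:** It is often hoped that smoothness of the integrand makes deterministic quadrature feasible in high dimensions. We show that this hope fails even when all partial derivatives of all orders are bounded by one. For each fixed error tolerance below one and all large $d$, the number of function values needed to integrate such functions over $[0,1]^d$ lies between $1.105^d$ and $1.56^d$. This proves a 2003 conjecture of Woźniakowski and answers the stronger question posed by Novak and Woźniakowski. We determine the logarithm of the complexity up to absolute constants, jointly in the dimension and the tolerance, and extend the exponential lower bound to every domain of volume one. We also establish the curse of dimensionality for the $L_p$ discrepancy with arbitrary real weights, for every $1\le p<\infty$. The arguments parallel the mechanism behind the collapse of high-dimensional particle filters.

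## 1. Introduction

Integrals over many variables are basic to Bayesian computation, statistical physics and uncertainty quantification. In a fixed dimension, smooth integrands permit deterministic rules that converge much faster than Monte Carlo. It is natural to ask whether enough smoothness also keeps the number of nodes from growing exponentially with the dimension $d$.

For finite smoothness the answer is no. Hinrichs, Novak, Ullrich and Woźniakowski [5] proved an exponential lower bound when the partial derivatives up to a fixed order are bounded by one; see [6, 7] for other classes and domains. The case in which *all* partial derivatives are bounded by one has been harder. Woźniakowski [19] conjectured that its complexity is not polynomial. Wojtaszczyk [18] showed that the complexity is unbounded in $d$, and Novak and Woźniakowski [13, Open Problem 2] asked whether it is exponential; the question is repeated in [6]. Neighboring results point in both directions. Uniform approximation on this class needs exponentially many evaluations [14], whereas integration needs only subexponentially many if all *directional* derivatives are bounded by one [6]. Schur product inequalities give exponential lower bounds for certain analytic integrands [4, 17], but under Hilbert space norms.

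A second question concerns the $L_p$ discrepancy, normalized by its value for the empty rule. For $p=\infty$, a number of nodes linear in $d$ suffices [3]. With arbitrary real weights, exponential lower bounds are known for $p=2$ [12] and for $p=2\ell/(2\ell-1)$, $\ell\in\mathbb N$ [10]. With nonnegative weights they are known for $1<p<\infty$ [11], and a recent preprint [2] treats $p=1$. We know of no result that covers arbitrary weights at $p=1$ or at the remaining exponents. The quadrature literature is cited from memory, and none of our proofs depends on it.

We settle both questions. A related obstacle was studied by Bengtsson, Bickel and Li [1]. They explained the collapse of particle filters by observing that the logarithm of a weight is a sum of $d$ independent terms. The product measures involved are then nearly mutually singular, and a small ensemble cannot represent its target. For positive quadrature rules this reasoning applies almost directly. Our main task is to handle signed weights of unrestricted size.

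Section 2 fixes notation and describes the connection with filtering. Section 3 gives the lower bounds for the cube, for general domains and for discrepancy. Section 4 supplies upper bounds and the resulting characterizations, and Section 5 is a short discussion. Proofs are collected in the Appendix.

## 2. Problem setting and motivation

### 2.1. Problem setting

For $\gamma=(\gamma_1,\dots,\gamma_d)\in(0,1]^d$, let

$$\mathcal F(\gamma)=\Big\{f\in C^\infty([0,1]^d):\ \|D^\alpha f\|_\infty\le\gamma^\alpha\ \text{ for all }\alpha\in\mathbb N_0^d\Big\},\qquad s=\sum_{j=1}^d\gamma_j^2 ,$$

where $\gamma^\alpha=\prod_j\gamma_j^{\alpha_j}$. The class in the conjecture is $\mathcal F=\mathcal F(1,\dots,1)$. We wish to compute $\int f\,d\mu$, where $\mu$ is uniform on the cube unless stated otherwise.

An algorithm is deterministic and uses at most $n$ values of $f$. It may choose its nodes adaptively and combine the values in any way. Let $e(n)$ be the infimum, over algorithms, of the worst-case absolute error on the class, and set

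$$n(\varepsilon,d)=\min\{n:e(n)\le\varepsilon\}.$$

Since $e(0)=1$, only $0<\varepsilon<1$ is of interest. The *curse of dimensionality* holds if, for some $\varepsilon,c>0$, we have $n(\varepsilon,d)\ge e^{cd}$ for infinitely many $d$.

We use the standard fooling argument. Suppose that for any $n$ nodes there is an $f$ that vanishes at the nodes, has $\int f\,d\mu\ge a$, and belongs to the class together with $-f$. Then

$$e(n)\ge a. \tag{1}$$

Indeed, take the nodes that an algorithm selects on the zero function. The algorithm returns the same answer for $f$ and $-f$.

Logarithms are natural, and $H(q)=-q\log q-(1-q)\log(1-q)$.

### 2.2. A motivating example

Let $X\sim\mu$ and observe $Y=X+\xi$. The noise is independent of $X$ and has independent components with density

$$\kappa(y)=\frac{1-\cos y}{\pi y^2}.$$

Here $\kappa=u^2$, where $u(y)=\sqrt{2/\pi}\,\sin(y/2)/y$ has Fourier transform supported in $[-\frac12,\frac12]$. Thus $\|u^{(m)}\|_2\le2^{-m}$, and the Leibniz rule gives $\|\kappa^{(m)}\|_1\le1$ for all $m$. Consequently $f(x)=\Pr(x+\xi\in A)$ belongs to $\mathcal F$ for every measurable $A$.

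Write $\ell(y|x)$ for the likelihood and $\ell(y)$ for the density of $Y$. A rule with nodes $x_i$ and weights $a_i\ge0$ summing to one replaces $\ell$ by

$$\hat\ell(y)=\sum_{i=1}^n a_i\,\ell(y|x_i),$$

which is the denominator of the particle filter weights. In one dimension, the affinity $\int\sqrt{\ell(y)\ell(y|x)}\,dy$ is continuous in $x\in[0,1]$ and less than one, because $\ell(\cdot|x)$ has zeros and $\ell$ has none. Let $r<1$ be its maximum. Affinities multiply over coordinates, so for $A=\{\ell>\hat\ell\}$ the rule has error

$$1-\int\min(\ell,\hat\ell)\ \ge\ 1-\sum_{i=1}^n\sqrt{a_i}\,r^d\ \ge\ 1-\sqrt n\,r^d .$$

Positive rules therefore fail for the same reason as particle filters.

Near singularity alone does not control signed weights. If a density $\pi_\theta$ is affine in $\theta\in[0,1]$, then $\pi_\theta^{\otimes d}$ is a polynomial of degree at most $d$ in $\theta$. Any $d+1$ distinct parameters in $[\frac12,1]$ then give densities whose linear span contains $\pi_0^{\otimes d}$, although each may be nearly singular to it. We need a form of singularity that is stable under linear combinations.

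## 3. The failure of quadrature with subexponentially many nodes

Our approach is to represent a node by a unit vector instead of a density, and the target by a covariance operator of trace one. Whatever weights are used, $n$ nodes span at most $n$ directions. The eigenvalues of the operator take the place of the filter weights.

Let $\omega$ be a random vector with independent symmetric components satisfying $|\omega_j|\le\gamma_j/2$. In the complex $L^2$ space of its law, define

$$\psi_x(\omega)=e^{\mathrm i\,\omega\cdot x},\qquad R=\int\langle\,\cdot\,,\psi_x\rangle\,\psi_x\,d\mu(x).$$

Each $\psi_x$ is a unit vector, so $R$ is positive with trace one. Let $w_1\ge w_2\ge\cdots$ be its eigenvalues, padded with zeros if necessary.

**Lemma 3.1.** *Let $\mu$ be any probability measure on $\mathbb R^d$ and let $x_1,\dots,x_n\in\mathbb R^d$. Let $V(x)$ be the squared distance from $\psi_x$ to the span of $\psi_{x_1},\dots,\psi_{x_n}$. Then $V$ is smooth, $0\le V\le1$, and $V$ vanishes at every node. On all of $\mathbb R^d$,*

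$$|D^\alpha V|\le\gamma^\alpha,\qquad |\partial_v^{\,r}V|\le\big(\sqrt r\,\max_j\gamma_j\big)^r \tag{2}$$

*for every multi-index $\alpha$, Euclidean unit vector $v$ and integer $r\ge1$. Moreover,*

$$\int V\,d\mu\ \ge\ 1-\sum_{i=1}^n w_i. \tag{3}$$

The function $V$ is the kriging variance of a stationary Gaussian field observed at the nodes, and (3) is the classical bound of Micchelli and Wahba [9]. The point of the lemma is (2). The kriging variance is itself an admissible integrand, however many nodes there are and however they cluster. By (1), it follows that $e(n)\ge1-\sum_{i\le n}w_i$.

### 3.1. Unit cube case

Take $\omega_j=\pm\gamma_j/2$ with equal probabilities. Then $R$ is a tensor product of $2\times2$ matrices with eigenvalues $1-q_j$ and $q_j$, where

$$q_j=\frac12-\frac{\sin(\gamma_j/2)}{\gamma_j},\qquad \frac{\gamma_j^2}{49}\le q_j\le\frac{\gamma_j^2}{48}. \tag{4}$$

Draw an index $i$ with probability $w_i$ and set $W=w_i$. Then $\log W$ is a sum of $d$ independent terms. When all $q_j$ equal $q$, we obtain the form on which the analysis in [1] rests:

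$$W=\exp\{-(dH(q)+\sigma\sqrt d\,Z_d)\}. \tag{5}$$

Here $\sigma>0$ depends only on $q$, and $Z_d$ has mean zero and variance one. Nearly all the trace is thus carried by exponentially small eigenvalues.

**Proposition 3.2.** *For $\mathcal F(\gamma)$, the following hold.*

(a) *For all $n$, $\ e(n)\ge1-n\,e^{-s/49}$.*

(b) *If the $\gamma_j$ are equal and $q$ is the common value in (4), then $e(n)\ge1-e^{-dq/8}-n\,q^{dq/2}$.*

(c) *For $\mathcal F$, put $q=\frac12-\sin\frac12$, so that $H(q)=0.10026\ldots$. If $(\log n-dH(q))/\sqrt d\to-\infty$, then $e(n)\to1$.*

In particular, for the class $\mathcal F$,

$$n(\varepsilon,d)\ \ge\ (1-\varepsilon)\,e^{d/49}\qquad\text{for all }d\ge1\text{ and }0<\varepsilon<1. \tag{6}$$

This proves the conjecture and establishes the curse of dimensionality. Since $V$ is minimal at the nodes, its gradient vanishes there too. The bounds therefore persist if each evaluation also returns the gradient.

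### 3.2. General domains and directional derivatives

The target measure need not be a product. In this subsection, integrands are defined on $\mathbb R^d$ and obey their bounds everywhere, and nodes may lie anywhere. For positive numbers $M_1,M_2,\dots$ that do not depend on $d$, we also consider

$$\mathcal G(M)=\big\{f\in C^\infty:\ |f|\le1,\ \ |\partial_v^{\,r}f|\le M_r\text{ for all }r\ge1\text{ and unit vectors }v\big\}.$$

**Proposition 3.3.** *Suppose $\mu$ has a density bounded by $A^d$. Consider either $\mathcal F$, or $\mathcal G(M)$ with $\liminf_r M_r^{1/r}/\sqrt r>0$. There is a $c>0$, depending only on $A$ and $M$, such that*

$$n(\varepsilon,d)\ge(1-\varepsilon)^2e^{cd}\qquad\text{for all }d\ge1\text{ and }0<\varepsilon<1.$$

With $A=1$, this covers the uniform distribution on every measurable set of volume one. No convexity or diameter condition is needed. Section 4 shows that the growth condition on $M_r$ is sharp.

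### 3.3. Discrepancy case

For nodes $x_i\in[0,1]^d$ and real weights $a_i$, put

$$g(t)=\prod_{j=1}^dt_j,\qquad h(t)=\sum_{i=1}^na_i\mathbf 1\{x_i<t\},\qquad t\in[0,1]^d,$$

where vector inequalities are coordinatewise. The normalized $L_p$ discrepancy is $\|g-h\|_p/\|g\|_p$.

**Proposition 3.4.** *Let $1\le p<\infty$, and choose $\eta\in(0,\frac12)$ with $H(\eta)\le1/(50p)$. For all $n$, $d$, nodes and real weights,*

$$\frac{\|g-h\|_p}{\|g\|_p}\ \ge\ 1-n\Big(\frac34\Big)^{\eta d}-e^{-d/1000}-2e^{-d/(50p)}.$$

*Hence, for fixed $\varepsilon<1$ and large $d$, normalized discrepancy at most $\varepsilon$ requires $n\ge\frac12(1-\varepsilon)(4/3)^{\eta d}$.*

The proof constructs one set that carries nearly all the mass of $g^p$ and almost none of the mass of $|h|^p$, for every choice of weights. Its source is again the concentration of a log-weight. To handle cancellation, we restrict $h$ to the vertices of a random box, where it becomes a polynomial of low degree. The use of random restrictions to turn sparsity into low degree is borrowed from circuit complexity; see, e.g., [8].

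## 4. Consistency of quadrature with enough nodes

We now show that the bounds for smooth integrands have the right exponential order. As in [6, 16], we use a Taylor expansion with derivatives replaced by difference quotients. For $\mathcal F(\gamma)$ it is important to integrate the series before bounding its tail.

**Proposition 4.1.** *For $\mathcal F(\gamma)$ and every integer $k\ge s/24$,*

$$e\bigg(\binom{2d+k}{k}\bigg)\le\Big(\frac{e\,s}{24k}\Big)^k .$$

Together with the lower bounds, this gives our main conclusions. We write $\asymp$ for equality up to positive absolute constant factors.

**Corollary 4.2.**

(a) *For $\mathcal F$, every fixed $\varepsilon\in(0,1)$ and all sufficiently large $d$,*
$$1.105^d\le n(\varepsilon,d)\le1.56^d .$$

(b) *For $\mathcal F$, all $d\ge1$ and all $0<\varepsilon\le\frac12$,*
$$\log\big(1+n(\varepsilon,d)\big)\asymp d\,\log\Big(2+\frac{\log(1/\varepsilon)}{d}\Big).$$

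(c) *Let $\gamma$ depend on $d$. The classes $\mathcal F(\gamma)$ suffer from the curse of dimensionality if and only if $\limsup_d d^{-1}\sum_j\gamma_j^2>0$.*

(d) *If all $\gamma_j$ equal $b$, and $db^2$ exceeds a constant depending only on $\varepsilon$, then*
$$\log n(\varepsilon,d)\asymp db^2\log(e/b).$$

Finally, we complement Proposition 3.3.

**Proposition 4.3.** *If $M_r^{1/r}/\sqrt r\to0$, then integration of $\mathcal G(M)$ over the unit cube satisfies $\log n(\varepsilon,d)=o(d)$ for every fixed $\varepsilon\in(0,1)$.*

For example, with $M_r=(r!)^\beta$, the curse holds on the cube if and only if $\beta\ge\frac12$.

## 5. Discussion

Deterministic quadrature and particle filtering face the same obstacle. A product of $d$ nondegenerate factors spreads its mass over exponentially many small pieces, and a small ensemble captures few of them. Lemma 3.1 turns this observation into an integrand that vanishes exactly at the nodes, which is what excludes signed weights and adaptive algorithms.

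The lower bounds concern deterministic methods. Plain Monte Carlo has root mean square error at most $n^{-1/2}$ on $\mathcal F$, so randomization gives an exponential gain even on this very smooth class.

Two quantitative questions remain. We have not identified the exact exponential base between $1.105$ and $1.56$, and we have not optimized the exponent in Proposition 3.4.

## Appendix

We begin with a standard polynomial bound, which is needed only for very small $\varepsilon$. The proofs of the results in the text follow in order.

**Lemma A.1.** *For $\mathcal F$ and integers $m\ge1$ and $n<(m+1)^d$, we have $e(n)\ge(16m^2)^{-2md}$.*

*Proof.* By counting dimensions, there is a polynomial $P$ of degree at most $m$ in each variable that vanishes at the nodes and has $\int P^2=1$. The $k$th orthonormal Legendre polynomial on $[0,1]$ is bounded by $\sqrt{2k+1}$. Hence Cauchy–Schwarz gives $P^2\le(m+1)^{2d}\le2^{2md}$.

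The Markov inequality for polynomials states that $\|Q'\|_\infty\le2k^2\|Q\|_\infty$ on $[0,1]$ when $Q$ has degree at most $k$. Each differentiation of $P^2$ thus costs a factor of at most $8m^2$, and derivatives of order above $2md$ vanish. Therefore $(16m^2)^{-2md}P^2\in\mathcal F$, and (1) applies. $\square$

### Proof of Lemma 3.1

Let $Q$ be the orthogonal projection onto the orthogonal complement of the span. Then $V(x)=\langle Q\psi_x,\psi_x\rangle$, so $0\le V\le1$ and $V(x_i)=0$.

Since $\omega$ is bounded, $x\mapsto\psi_x$ is smooth. We have $D^\beta\psi_x=(\mathrm i\omega)^\beta\psi_x$, and so $\|D^\beta\psi_x\|\le2^{-|\beta|}\gamma^\beta$. As $\|Q\|\le1$, the Leibniz rule gives

$$|D^\alpha V(x)|\le\sum_{\beta\le\alpha}\binom\alpha\beta\|D^\beta\psi_x\|\,\|D^{\alpha-\beta}\psi_x\|\le2^{-|\alpha|}\gamma^\alpha\sum_{\beta\le\alpha}\binom\alpha\beta=\gamma^\alpha .$$

For directional derivatives, put $b=\max_j\gamma_j$. The odd moments of $\omega_j$ vanish, and its even moments are at most those of $N(0,b^2/4)$. Expanding the power, we find

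$$E(\omega\cdot v)^{2r}\le(b/2)^{2r}\,(2r-1)!!\le(b/2)^{2r}r^r .$$

By monotonicity of $L^p$ norms, for $0\le k\le r$,

$$\|\partial_v^k\psi_x\|=\big(E(\omega\cdot v)^{2k}\big)^{1/2}\le(b\sqrt r/2)^k .$$

The Leibniz rule now gives the second bound in (2).

Finally, let $u_1,\dots,u_m$, with $m\le n$, be an orthonormal basis of the span. Then

$$\int(1-V)\,d\mu=\sum_{i=1}^m\int|\langle u_i,\psi_x\rangle|^2\,d\mu(x)=\sum_{i=1}^m\langle Ru_i,u_i\rangle\le\sum_{i=1}^nw_i ,$$

by the variational characterization of the sum of the largest eigenvalues. $\square$

### Proof of Proposition 3.2

In coordinate $j$, use the orthonormal basis $e^{\mathrm i\omega_j/2}$, $\ \mathrm i\,\mathrm{sgn}(\omega_j)e^{\mathrm i\omega_j/2}$. With $z=t-\frac12$, the vector $e^{\mathrm i\omega_jt}$ has coordinates

$$\big(\cos(\gamma_jz/2),\ \sin(\gamma_jz/2)\big).$$

Integrating its outer product over $|z|\le\frac12$ gives $\mathrm{diag}(1-q_j,q_j)$. The sine series gives $\gamma_j^2/48-\gamma_j^4/3840\le q_j\le\gamma_j^2/48$, which implies (4). Since $\mu$ is a product measure, $R$ is the tensor product of these matrices.

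Part (a) follows from Lemma 3.1 and $w_1=\prod_j(1-q_j)\le e^{-s/49}$.

For the other parts, separate the eigenvalues at a level $\tau>0$:

$$1-e(n)\le\sum_{i=1}^nw_i\le\Pr(W>\tau)+n\tau. \tag{7}$$

With equal $\gamma_j$, we have $W=q^N(1-q)^{d-N}$, where $N$ is binomial with parameters $d$ and $q$. This verifies (5).

For (b), take $\tau=q^{dq/2}$. Then $W>\tau$ implies $N<dq/2$, which has probability at most $e^{-dq/8}$ by Chernoff's bound.

For (c), put $\Delta=dH(q)-\log n$ and $\tau=e^{-dH(q)+\Delta/2}$. Then $n\tau=e^{-\Delta/2}$, while (5) and Chebyshev's inequality give $\Pr(W>\tau)\le4\sigma^2d/\Delta^2$. Both terms in (7) tend to zero. $\square$

### Proof of Proposition 3.3

For $\mathcal F$, put $b=1$. For $\mathcal G(M)$, put $b=\min\{1,\inf_{r\ge1}M_r^{1/r}/\sqrt r\}$, which is positive. Let each $\omega_j$ be uniform on $[-b/2,b/2]$. By (2), the functions $\pm V$ belong to the class.

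Let $\varphi(t)=\sin(bt/2)/(bt/2)$. If $X$ and $X'$ are independent with law $\mu$, then

$$\sum_iw_i^2=\operatorname{tr}R^2=E|\langle\psi_X,\psi_{X'}\rangle|^2=E\prod_j\varphi(X_j-X_j')^2 .$$

The function $\varphi^2$ is integrable and is less than one away from zero. By dominated convergence, there is an integer $m\ge1$, depending only on $A$ and $b$, with $A\int_{\mathbb R}\varphi^{2m}\le e^{-1}$. Jensen's inequality and the density bound give

$$\sum_iw_i^2\le\Big(E\prod_j\varphi(X_j-X_j')^{2m}\Big)^{1/m}\le\Big(A\int_{\mathbb R}\varphi^{2m}\Big)^{d/m}\le e^{-d/m}.$$

By Cauchy–Schwarz, $\sum_{i\le n}w_i\le(ne^{-d/m})^{1/2}$. The claim follows from (1) and (3), with $c=1/m$. $\square$

### Proof of Proposition 3.4

Let $T$ have density $g^p/\|g\|_p^p$. Its components are independent, with $\Pr(T_j\le u)=u^{p+1}$. Put $\theta=4^{-1/(p+1)}$, so that $\theta\ge\frac12$ and $\Pr(T_j\le\theta)=\frac14$. Define

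$$\lambda(u)=\begin{cases}18/25,&u\le\theta,\\ 6/5,&u>\theta,\end{cases}\qquad\Lambda(t)=\prod_j\lambda(t_j),\qquad J_i(t)=\{j:\theta t_j\le x_{ij}\}.$$

Let $G$ be the set of $t\in[0,1]^d$ such that

1. $\Lambda(t)\ge e^{d/25}$, and
2. $|J_i(t)|\le\eta d$ for every node with $x_i<t$.

This set depends on the nodes but not on the weights.

*Step 1: $G$ carries most of the mass of $g^p$.* The variables $\log\lambda(T_j)$ are independent and have range $\log(5/3)$. Their mean is $\frac34\log\frac65+\frac14\log\frac{18}{25}>0.0546$. By Hoeffding's inequality, the first condition fails at $T$ with probability at most

$$\exp\{-2(0.0146)^2d/\log^2(5/3)\}\le e^{-d/1000}.$$

For any $x\in[0,1]$, we have $\Pr(x<T_j\le x/\theta)\le3x^{p+1}$. Therefore

$$E\Big[\mathbf 1\{x<T_j\}\,(4/3)^{\mathbf 1\{\theta T_j\le x\}}\Big]\le1-x^{p+1}+\tfrac13\cdot3x^{p+1}=1 .$$

Multiplying over coordinates gives $E[\mathbf 1\{x_i<T\}(4/3)^{|J_i(T)|}]\le1$. Markov's inequality and a union bound over the nodes yield

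$$\Pr(T\notin G)\le e^{-d/1000}+n(3/4)^{\eta d}. \tag{8}$$

*Step 2: on $G$, the function $h$ is controlled by a local average.* Fix $t\in G$. For $y\in\{0,1\}^d$, let $t(y)$ have components $\theta^{y_j}t_j$. Then

$$P(y):=h(t(y))=\sum_{i:\,x_i<t}a_i\prod_{j\in J_i(t)}(1-y_j)$$

is a multilinear polynomial of degree at most $\eta d$.

Let $B$ have independent Bernoulli components with mean $\frac16$. The functions $\chi_S(y)=\prod_{j\in S}\big((6y_j-1)/\sqrt5\big)$ are orthonormal under its law. Those with $|S|\le\eta d$ span the multilinear polynomials of degree at most $\eta d$. Consequently

$$P(0)=E\Big[P(B)\sum_{|S|\le\eta d}\chi_S(B)\chi_S(0)\Big].$$

Each coordinate in $S$ contributes a factor $-1$ or $\frac15$ to $\chi_S(B)\chi_S(0)$. The number of sets $S$ in the sum is at most $e^{dH(\eta)}\le e^{d/(50p)}$. By Jensen's inequality,

$$|h(t)|^p\le e^{d/50}\,E|h(t(B))|^p,\qquad t\in G. \tag{9}$$

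*Step 3: $G$ carries little of the mass of $|h|^p$.* For measurable $F\ge0$ on $[0,1]$, a change of variables gives

$$\int_0^1\lambda(t)\Big[\tfrac56F(t)+\tfrac16F(\theta t)\Big]dt=\int_0^1F(u)\Big[\tfrac56\lambda(u)+\tfrac1{6\theta}\lambda(u/\theta)\mathbf 1\{u\le\theta\}\Big]du .$$

The last bracket equals one for $u>\theta$. For $u\le\theta$, it is at most $\frac56\cdot\frac{18}{25}+\frac13\cdot\frac65=1$. Applying this in each coordinate, we obtain

$$\int\Lambda(t)\,E|h(t(B))|^p\,dt\le\|h\|_p^p .$$

Since $\Lambda\ge e^{d/25}$ on $G$, inequality (9) gives

$$\int_G|h|^p\le e^{d/50}e^{-d/25}\|h\|_p^p=e^{-d/50}\|h\|_p^p. \tag{10}$$

To finish, we may assume $\|g-h\|_p\le\|g\|_p$, so that $\|h\|_p\le2\|g\|_p$. By (10),

$$\|g-h\|_p\ge\|g\mathbf 1_G\|_p-\|h\mathbf 1_G\|_p\ge\Big(\Pr(T\in G)^{1/p}-2e^{-d/(50p)}\Big)\|g\|_p .$$

Now use $\Pr(T\in G)^{1/p}\ge\Pr(T\in G)$ and (8). $\square$

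### Proof of Proposition 4.1

Let $x_0$ be the center of the cube and let $f\in\mathcal F(\gamma)$. The Taylor remainder after total degree $m-1$ is at most $(d/2)^m/m!$, so the Taylor series at $x_0$ converges uniformly to $f$. Terms with an odd exponent integrate to zero. Thus

$$\int f\,d\mu=\sum_{\beta\in\mathbb N_0^d}D^{2\beta}f(x_0)\prod_j\frac1{4^{\beta_j}(2\beta_j+1)!}. \tag{11}$$

Put $a=s/24$. Since $(2m+1)!\ge6^mm!$, the terms with $|\beta|=r$ contribute in absolute value at most

$$\sum_{|\beta|=r}\prod_j\frac{(\gamma_j^2/24)^{\beta_j}}{\beta_j!}=\frac{a^r}{r!}.$$

As $k\ge a$, truncating (11) to $|\beta|\le k$ causes an error of at most

$$\sum_{r>k}\frac{a^r}{r!}\le\Big(\frac ak\Big)^k\sum_{r\ge0}\frac{k^r}{r!}=\Big(\frac{ea}k\Big)^k .$$

Replace each retained $D^{2\beta}f(x_0)$ by its central difference quotient with step $\delta\le1/(2k)$. This quotient is an average of $D^{2\beta}f$ over points within $\ell_1$ distance $k\delta$ of $x_0$. It therefore differs from $D^{2\beta}f(x_0)$ by at most $k\delta$, uniformly over the class.

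All the quotients use only nodes $x_0+\delta z$ with $z\in\mathbb Z^d$ and $\|z\|_1\le k$. Splitting $z$ into positive and negative parts shows that there are at most $\binom{2d+k}k$ such nodes. Letting $\delta\to0$ proves the bound on the infimum $e(n)$. $\square$

### Proof of Corollary 4.2

Since $e^2<24$, Proposition 4.1 gives

$$n(\varepsilon,d)\le\binom{2d+k}k\qquad\text{for }k=\lceil s+\log(1/\varepsilon)\rceil. \tag{12}$$

We repeatedly use $\binom Nm\le(eN/m)^m$.

(a) The lower bound follows from Proposition 3.2(c), since $\log1.105<0.1<H(q)$. For the upper bound, take $k=\lceil0.114d\rceil$ in Proposition 4.1. The error tends to zero because $e/24<0.114$. By Stirling's formula,

$$\frac1d\log\binom{2d+k}k\to2.114\log2.114-2\log2-0.114\log0.114<0.444<\log1.56 .$$

(b) Put $u=\log(1/\varepsilon)/d$ and $n=n(\varepsilon,d)$. In (12) we have $k\le d(2+u)$. Hence $\log n\le\log\binom{2d+k}{2d}\le2d\,(1+\log(2+u))$, which gives the upper bound.

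For the lower bound, $n\ge1$ and (6) imply $(1+n)^2\ge2n\ge e^{d/49}$. This suffices when $u\le256$. If $u>256$, put $m=\lfloor\sqrt u/4\rfloor$. Then $2m\log(16m^2)<16m^2\le u$, so $(16m^2)^{-2md}>\varepsilon$. Lemma A.1 gives $n\ge(m+1)^d\ge u^{d/4}$, as required.

(c) If $\limsup s/d>0$, the curse follows from Proposition 3.2(a). Otherwise, for each fixed $\varepsilon$ we have $k=o(d)$ in (12), and so $\log n(\varepsilon,d)=o(d)$.

(d) Here $s=db^2$. For $s$ large in terms of $\varepsilon$, we have $s\le k\le2s$ in (12). Thus $\log n(\varepsilon,d)\le2s\log(3e/b^2)$. For such $s$ we also have $e^{-dq/8}\le(1-\varepsilon)/2$. By (4), $dq\ge s/49$ and $\log(1/q)\ge2\log(e/b)$. Proposition 3.2(b) therefore yields

$$\log n(\varepsilon,d)\ge\frac s{49}\log(e/b)-\log\frac2{1-\varepsilon}\ge\frac s{98}\log(e/b),$$

where the last step holds for large $s$. $\square$

### Proof of Proposition 4.3

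Fix $\eta\in(0,1)$ and put $k=\lceil\eta d\rceil$. Every point of the cube is within Euclidean distance $\sqrt d/2$ of the center $x_0$. The Taylor polynomial of degree $k-1$ thus has uniform error at most

$$\frac{M_k(\sqrt d/2)^k}{k!}\le\Big(\frac e{2\sqrt\eta}\cdot\frac{M_k^{1/k}}{\sqrt k}\Big)^k\longrightarrow0\qquad(d\to\infty).$$

For fixed $d$, polarization bounds the partial derivatives of order at most $k$ uniformly over $\mathcal G(M)$. The Taylor coefficients are therefore uniform limits, as $\delta\to0$, of forward difference quotients on the nodes $x_0+\delta\alpha$ with $|\alpha|<k$. There are at most $\binom{d+k}k$ such nodes. Integrating the resulting polynomial gives

$$\limsup_{d\to\infty}\frac{\log n(\varepsilon,d)}d\le\eta\log\frac{e(1+\eta)}\eta .$$

Let $\eta\to0$. $\square$

## References

[1] BENGTSSON, T., BICKEL, P. AND LI, B. (2008). Curse-of-dimensionality revisited: Collapse of the particle filter in very large scale systems. *IMS Collections* **2** 316–334.

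[2] DICK, J. (2026). The $L_1$-discrepancy with nonnegative weights suffers from the curse of dimensionality. Preprint.

[3] HEINRICH, S., NOVAK, E., WASILKOWSKI, G. W. AND WOŹNIAKOWSKI, H. (2001). The inverse of the star-discrepancy depends linearly on the dimension. *Acta Arith.* **96** 279–302.

[4] HINRICHS, A., KRIEG, D., NOVAK, E. AND VYBÍRAL, J. (2021). Lower bounds for the error of quadrature formulas for Hilbert spaces. *J. Complexity* **65** 101544.

[5] HINRICHS, A., NOVAK, E., ULLRICH, M. AND WOŹNIAKOWSKI, H. (2014). The curse of dimensionality for numerical integration of smooth functions. *Math. Comp.* **83** 2853–2863.

[6] HINRICHS, A., NOVAK, E., ULLRICH, M. AND WOŹNIAKOWSKI, H. (2014). The curse of dimensionality for numerical integration of smooth functions II. *J. Complexity* **30** 117–143.

[7] HINRICHS, A., PROCHNO, J. AND ULLRICH, M. (2019). The curse of dimensionality for numerical integration on general domains. *J. Complexity* **50** 25–42.

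[8] KRAUSE, M. AND PUDLÁK, P. (1997). On the computational power of depth-2 circuits with threshold and modulo gates. *Theoret. Comput. Sci.* **174** 137–156.

[9] MICCHELLI, C. A. AND WAHBA, G. (1981). Design problems for optimal surface interpolation. In *Approximation Theory and Applications*. Academic Press, New York.

[10] NOVAK, E. AND PILLICHSHAMMER, F. (2023). The curse of dimensionality for the $L_p$-discrepancy with finite $p$. *J. Complexity* **79** 101769.

[11] NOVAK, E. AND PILLICHSHAMMER, F. (2025). The $L_p$-discrepancy for finite $p>1$ suffers from the curse of dimensionality. *Proc. Amer. Math. Soc.* **153**.

[12] NOVAK, E. AND WOŹNIAKOWSKI, H. (2001). Intractability results for integration and discrepancy. *J. Complexity* **17** 388–441.

[13] NOVAK, E. AND WOŹNIAKOWSKI, H. (2008). *Tractability of Multivariate Problems. Volume I: Linear Information*. European Mathematical Society, Zürich.

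[14] NOVAK, E. AND WOŹNIAKOWSKI, H. (2009). Approximation of infinitely differentiable multivariate functions is intractable. *J. Complexity* **25** 398–404.

[15] SCHUMACHER, B. (1995). Quantum coding. *Phys. Rev. A* **51** 2738–2747. (The eigenvalue count in (7) is the typical subspace argument of this work.)

[16] VYBÍRAL, J. (2014). Weak and quasi-polynomial tractability of approximation of infinitely differentiable functions. *J. Complexity* **30** 48–55.

[17] VYBÍRAL, J. (2020). A variant of Schur's product theorem and its applications. *Adv. Math.* **368** 107140.

[18] WOJTASZCZYK, J. O. (2003). Multivariate integration in $C^\infty([0,1]^d)$ is not strongly tractable. *J. Complexity* **19** 638–643.

[19] WOŹNIAKOWSKI, H. (2003). Open problems for tractability of multivariate integration. *J. Complexity* **19** 434–444.
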